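\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CDT}{\mathrm{CDT}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}

\title{A short proof of the tradeoff for small-depth Frege proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pitassi, Ramakrishnan and Tan showed that a Frege refutation of the Tseitin
formula on the $n\times n$ grid, with lines of size $s$ and depth $d$, needs
$\exp(n/2^{O(d\sqrt{\log s})})$ lines. H{\aa}stad and Risse improved this to
$\exp(n/(\log s)^{O(d)})$. We give a short, self-contained proof of both
results, in the form $\exp(n/O(\log s)^{d})$.

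The simplification comes from the multi-switching lemma, which we prove by a
single injection. A bad restriction is encoded by a \emph{total} assignment
that violates one parity constraint. The code is short because the terms
satisfied by this assignment reveal where the restriction placed its live
vertices.
\end{abstract}

\section{Introduction}

Lower bounds for small-depth Frege proofs began with Ajtai's work on the
pigeonhole principle~\cite{Ajt94}, and were made exponential
in~\cite{PBI93,KPW95}. These bounds fade at depth about $\log\log n$. Greater
depths were reached through the Tseitin formulas, first on expanders by
Pitassi, Rossman, Servedio and Tan~\cite{PRST16}, and then on the $n\times n$
grid by H{\aa}stad~\cite{Has21}, who proved that depth $d$ requires size
$\exp(n^{\Omega(1/d)})$.

Pitassi, Ramakrishnan and Tan~\cite{PRT21} discovered that much more is true
when each line is small. By bringing the multi-switching lemmas
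of~\cite{IMP12,Has14} into proof complexity, they showed that lines of size $s$
and depth $d$ force $\exp(n/2^{O(d\sqrt{\log s})})$
lines.\footnote{Their theorem writes the unspecified absolute constant in the
inner exponent as $\Omega(\cdot)$, and their proof writes it as $O(\cdot)$.}
They conjectured the bound $\exp(n/(\log s)^{O(d)})$. H{\aa}stad and
Risse~\cite{HR25} proved it, and H{\aa}stad~\cite{Has25} extended it to the
pigeonhole principle on the grid.

\paragraph{Our main result.}
We give a simpler proof of the tradeoff for Tseitin formulas, in its stronger
form. Logarithms are to base $2$.

\begin{theorem}\label{thm:main}
There is an absolute constant $\kappa$ with the following property. Let
$n\ge3$, $d\ge1$ and $s\ge2$, and consider a Tseitin contradiction on the
$n\times n$ grid or torus. If it has a Frege refutation with $S$ lines, each of
size at most $s$ and depth at most $d$, then
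\[
  S\ \ge\ 2^{\,n/(\kappa\log s)^{d}}.
\]
In particular, $S\ge\exp(n/2^{O(d\sqrt{\log s})})$.
\end{theorem}

The last sentence is the main theorem of~\cite{PRT21}, and it follows because
$\kappa\log s\le 2^{O(\sqrt{\log s})}$. Our proof quotes no switching lemma and
no earlier lower bound.

\paragraph{Why earlier proofs are long.}
A grid restriction chooses one \emph{center} in each block of a large grid,
joins neighboring centers by paths, and fixes all other edges. Razborov's proof
of the switching lemma~\cite{Raz95} maps a bad restriction to one with fewer
live variables, and grid restrictions are not closed under this operation.
H{\aa}stad~\cite{Has21} and H{\aa}stad and Risse~\cite{HR25} therefore pass
through a second space of restrictions with many live centers per block. They
have to pair off the surplus centers, control their number in each block, and
track both kinds of center while decoding. The route of~\cite{PRT21} is to
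follow random paths in decision trees. It uses a sampling game, stochastic
domination and moment estimates, and it loses a factor exponential in the width
of the terms.

\paragraph{Encoding by a total assignment.}
We fix \emph{all} the live variables. The result is an assignment that violates
a single constraint, and there are only $n^2$ times as many of these as there
are restrictions with given centers. What remains is to describe the centers. A
center has $\Delta$ possible positions, but a center touched by a known term of
width $k$ can be named in only $O(k)$ ways. This is the entire saving. The
decoder also needs some other centers along the way, and pays full price for
them. The main point is to arrange that it never pays for a center that it
would later name cheaply (Claim~\ref{clm:fresh}).

The surrounding argument also becomes lighter. Our decision trees are ordinary
ones and are never pruned. A short definition of consistency takes the place of
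independent sets, bridges and closures.

\paragraph{Ideas taken from earlier work.}
Evaluations are due to~\cite{KPW95}; see also~\cite{UF96}. The plan of giving
each line its own common tree, so that copies of a formula may get different
trees, is that of~\cite{PRT21}, and Section~\ref{sec:eval} is a streamlined
version of their argument. Our restrictions are a variant of those
in~\cite{Has21,HR25}. From those papers we also take local consistency, the
identification of a center by a position in a term, the querying of a buffer
around such centers, and a decoder that passes over unsuitable terms. The
common tree follows~\cite{Has14}. Decoding from a total completion of a
restriction was used by Kelley~\cite{Kel21} to derandomize the switching lemma,
and by Lyu~\cite{Lyu22} for the multi-switching lemma. The random paths
of~\cite{PRST16,PRT21} are similar in spirit. Our contribution is to make such
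a decoding work directly for grid restrictions.

\section{Definitions}

\subsection{Frege systems}

Formulas are built from variables and the constants $0,1$ using $\neg$ and
binary $\lor$. The \emph{size} of a formula is its number of $\lor$'s. Its
\emph{depth} is the largest number of maximal runs of consecutive $\lor$'s on a
path from the root to a leaf. (In~\cite{PRT21} runs of negations count too, so
our convention only strengthens the theorem.) The \emph{disjuncts} of $A\lor B$
are those of $A$ together with those of $B$, where a formula that is not a
disjunction is its own only disjunct. A disjunction has greater depth than each
of its disjuncts.

As in~\cite{PRT21} we use Shoenfield's rules:
\[
 \vdash p\lor\neg p,\qquad p\vdash q\lor p,\qquad p\lor p\vdash p,\qquad
 p\lor(q\lor r)\vdash(p\lor q)\lor r,\qquad p\lor q,\ \neg p\lor r\vdash q\lor r.
\]
A \emph{refutation} of a set of clauses is a sequence of formulas, called
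\emph{lines}, that ends in $0$. Each line is one of the clauses or follows from
earlier lines by a substitution instance of a rule. We use only that each rule
is sound and contains at most $10$ occurrences of subformulas.

\subsection{Decision trees and DNFs}

We view a partial assignment $\pi$ as a set of variable--value pairs, so that
$|\pi|$ is the number of variables it assigns. Two partial assignments are
\emph{compatible} if they agree wherever both are defined. A \emph{term} is a
partial assignment $C$, and $\pi$ satisfies it if $C\subseteq\pi$. A
\emph{$k$-DNF} is an ordered list of terms of size at most $k$.

We describe decision trees as query algorithms, which remember their answers
and never repeat a query. A \emph{branch} is the partial assignment collected
on the way to a leaf, and it is a \emph{$b$-branch} if the leaf is labeled $b$.
If $\pi$ contains a $b$-branch of $T$, we say that $T$ is \emph{defined} on
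$\pi$ and write $T(\pi)=b$. A tree $T$ is \emph{$k$-shallow over} a tree $R$ if
$|\eta\setminus\gamma|\le k$ for all compatible branches $\eta$ of $T$ and
$\gamma$ of $R$.

\subsection{Tseitin contradictions}

Let $G_n$ be the planar grid on $\{0,\dots,n-1\}^2$, with one variable for each
edge. We regard its rows and columns as paths. For a vertex set $W$, let $E(W)$
be the set of edges with an endpoint in $W$, and let $N(W)$ be the set of
vertices at $\ell_\infty$-distance at most $1$ from $W$. Counting the edges
that meet a $1\times1$, $3\times3$ or $5\times5$ square of vertices gives
\begin{equation}\label{eq:count}
 |E(W)|\le4|W|,\qquad |E(N(W))|\le24|W|,\qquad |E(N(N(W)))|\le60|W|.
\end{equation}

We identify total assignments and edge sets with vectors over $\Z_2$. Let
$(\partial x)_u$ be the sum of $x_e$ over the edges $e$ at $u$. A \emph{charge}
is a vector $\alpha$ of odd weight on the vertices. The Tseitin contradiction
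consists of the constraints $(\partial x)_u=\alpha_u$, each written as clauses
in the variables at $u$. On the torus the wrap-around edges take part as well.
The instance in~\cite{PRT21} is the torus with $n$ odd and $\alpha$ all ones.

Every grid below carries a fixed charge, which is arbitrary except on the
original grid. For a vertex $v$ put
\[
 \Omega_v=\{x:\partial x=\alpha+1_v\},
\]
the set of assignments that violate exactly the constraint at $v$. We need two
textbook facts. Since $G_n$ is connected, the equation $\partial x=b$ has the
same number $Z_n>0$ of solutions for every $b$ of even weight. Since $G_n$ is
planar, every $x$ with $\partial x=0$ is a sum of \emph{unit squares}, the
$4$-cycles around its bounded faces.

An element of $\Omega_v$, with zeros on any wrap-around edges, satisfies the
clauses of all vertices except $v$. By soundness a refutation needs a separate
clause for each vertex, so it has
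\begin{equation}\label{eq:trivial}
 S\ge n^2
\end{equation}
lines.

\section{Grid Restrictions}\label{sec:restrictions}

Let $n\ge2\Delta m$, and let $G_n$ and $G_m$ have charges $\alpha$ and
$\alpha'$. The \emph{block} of a vertex $u$ of $G_m$ is the square
$2\Delta u+\{0,\dots,2\Delta-1\}^2$ in $G_n$. Choose an \emph{offset}
$c_u\in\{0,\dots,\Delta-1\}$ for each $u$, and call
$\hat u=2\Delta u+(c_u,c_u)$ its \emph{center}.

Each edge $f=uw$ of $G_m$ gets a path $P_f$ in $G_n$. If $w=u+(1,0)$, the path
goes $\Delta$ steps right from $\hat u$, then vertically to the row of
$\hat w$, then right to $\hat w$. If $w=u+(0,1)$, exchange the roles of the two
coordinates. Thus $P_{uw}$ is determined by $c_u$ and $c_w$, and it stays in
the blocks of $u$ and $w$.

These paths are edge-disjoint. To see this, call a row or column of $G_n$
\emph{low} if its index modulo $2\Delta$ is less than $\Delta$, and \emph{high}
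otherwise. Paths of horizontal edges run along low rows and high columns, while
paths of vertical edges run along high rows and low columns. The paths from one
row of $G_m$ concatenate to a simple left-to-right path inside one row of
blocks, and likewise for columns.

\begin{definition}[Restriction]
A \emph{restriction} from $G_n$ to $G_m$ is a pair $\rho=(c,z)$, where $c$ is a
choice of offsets and $\partial z=\alpha+\sum_u\alpha'_u1_{\hat u}$. It maps an
assignment $y$ on $G_m$ to the assignment
\[
 \rho(y)=z+\sum_f y_fP_f
\]
on $G_n$.
\end{definition}

There are exactly $Z_n\Delta^{m^2}$ restrictions. Since
$\partial\rho(y)=\alpha+\sum_u(\alpha'+\partial y)_u1_{\hat u}$, we have
\begin{equation}\label{eq:omega}
 y\in\Omega_v\quad\Longrightarrow\quad\rho(y)\in\Omega_{\hat v}.
\end{equation}
Each coordinate of $\rho(y)$ is a constant or a literal in $y$. For a partial
assignment $\beta$ on $G_m$, let $\rho(\beta)$ consist of the coordinates that
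$\beta$ determines. For a tree $T$ on $G_n$, let $T^\rho$ be the tree on $G_m$
that simulates $T$, querying $f$ when $T$ asks for an edge of $P_f$. It is no
deeper than $T$, and $T^\rho(\beta)=T(\rho(\beta))$ whenever either side is
defined. If $T$ is $k$-shallow over $R$, then $T^\rho$ is $k$-shallow over
$R^\rho$, because a query made by $T^\rho$ but not by $R^\rho$ comes from a
query made by $T$ but not by $R$.

We now record what a term says about the offsets. Let $e$ be an edge of $G_n$
whose lower or left endpoint is in the block of $b$, and let $a$ be the index
modulo $\Delta$ of the row or column containing $e$. The \emph{candidates} of
$e$ are the pairs $(u,a)$ with $u\in N(\{b\})$. If that endpoint is in no
block, $e$ has no candidates. The candidates of a term $C$ are those of its
edges. There are at most $9|C|$ of them, and they do not depend on $\rho$. Put
\[
 V(C)=\{u:(u,c_u)\text{ is a candidate of }C\}.
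\]

\begin{lemma}\label{lem:local}
Whether $C\subseteq\rho(\beta)$ depends only on the part of $\beta$ on $E(V(C))$.
\end{lemma}

\begin{proof}
The three segments of $P_{uw}$ lie in rows or columns whose indices modulo
$\Delta$ are $c_u$, $c_u$ and $c_w$. So if $C$ has an edge on $P_{uw}$, then
$u$ or $w$ is in $V(C)$.
\end{proof}

\section{Consistent Assignments}\label{sec:consistent}

A row or column is \emph{free} for $\pi$ if $\pi$ assigns none of its edges.

\begin{definition}[Consistency]
A partial assignment $\pi$ on $G_m$ is \emph{consistent} if $|\pi|<m$ and $\pi$
extends to an element of $\Omega_v$ for some vertex $v$ in a free row.
\end{definition}

Subsets of consistent assignments are consistent. A consistent $\pi$ satisfies
the constraint of every vertex all of whose edges it assigns, because the row
of such a vertex is not free.

\begin{lemma}[Extension]\label{lem:extend}
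Let $\pi$ be consistent on $G_m$.
\begin{enumerate}
\item[(a)] For every $v$ in a free row, $\pi$ extends to an element of $\Omega_v$.
\item[(b)] Every set of fewer than $m$ edges that contains the domain of $\pi$
is the domain of a consistent extension of $\pi$. Hence a tree of depth less
than $m-|\pi|$ is defined on some consistent extension of $\pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Some column is free, so any two vertices $v',v$ in free rows are joined by a
path of unassigned edges. Adding this path maps $\Omega_{v'}$ to $\Omega_v$,
which proves (a). For (b), take $v$ in a row that contains no edge of the set,
apply (a), and keep the values on the set. For a tree, do this one query at a
time.
\end{proof}

\begin{lemma}[Pulling back]\label{lem:pull}
Let $\rho$ be a restriction from $G_n$ to $G_m$, and let $\beta$ be consistent
on $G_m$. Then every $\pi\subseteq\rho(\beta)$ with $|\pi|<m/2$ is consistent
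on $G_n$.
\end{lemma}

\begin{proof}
Keep only the part of $\beta$ needed to determine $\pi$, so that
$|\beta|\le|\pi|$. As $v$ ranges over a column of $G_m$, the $m$ centers
$\hat v$ lie in distinct rows. So for some $v$, the row of $v$ is free for
$\beta$ and the row of $\hat v$ is free for $\pi$. Extend $\beta$ to
$y\in\Omega_v$. Then $\pi\subseteq\rho(y)\in\Omega_{\hat v}$ by~\eqref{eq:omega}.
\end{proof}

Fix, once and for all, a reference element $y^v\in\Omega_v$ for every vertex $v$.

\begin{lemma}[Gluing]\label{lem:glue}
Let $W_1,\dots,W_r$ be vertex sets with $W_j\cap N(W_i)=\emptyset$ for $i<j$,
and let $\sigma_i$ be consistent with domain $E(W_i)$. Let $v$ lie in a row
that meets no $W_i$. Then some $y\in\Omega_v$ extends every $\sigma_i$ and
differs from $y^v$ by a sum of unit squares that each have a corner in
$\bigcup_iW_i$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:extend}(a), $\sigma_i$ extends to an element of $\Omega_v$.
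This element is $y^v$ plus a sum of unit squares. Let $q_i$ be the sum of those
squares that have a corner in $W_i$. The others contain no edge of $E(W_i)$, so
$y^v+q_i$ still extends $\sigma_i$. No square has corners in two of the sets,
so $q_j$ vanishes on $E(W_i)$ for $j\ne i$. Take $y=y^v+\sum_iq_i$.
\end{proof}

\section{Evaluations}\label{sec:eval}

Fix a refutation $\calP$ as in Theorem~\ref{thm:main}. An \emph{occurrence} is
an occurrence of a subformula in a line of $\calP$.

\begin{definition}[$K$-evaluation]
A \emph{$K$-evaluation on $G_m$} gives each occurrence $A$ a decision tree
$T_A$ on $G_m$ of depth at most $K$, subject to the following conditions.
\begin{enumerate}
\item[(E1)] A constant gets the leaf with that label. All occurrences of a
variable $x_e$ get the same tree $T_e$. The tree $T_{\neg A}$ is $T_A$ with its
leaf labels flipped.
\item[(E2)] If $\pi$ is consistent, then those values $T_e(\pi)$ that are
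defined falsify no clause of the Tseitin formula refuted by $\calP$.
\item[(E3)] If $A$ is a disjunction and $T_A$ is defined on a consistent $\pi$,
then $T_A(\pi)=1$ if and only if $T_B(\pi)=1$ for some disjunct $B$ of $A$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:sound}
If $m>10K$, then $\calP$ has no $K$-evaluation on $G_m$.
\end{lemma}

\begin{proof}
Suppose it has one. All assignments in this proof are consistent, and all
extensions come from Lemma~\ref{lem:extend}(b).

We first show that the trees of two occurrences $A,A'$ of one formula agree
wherever both are defined. We use induction on the formula, and by (E1) only
disjunctions need an argument. Suppose $T_A(\pi)=1$ and $T_{A'}(\pi)=0$. We may
take $\pi$ to be the union of the two branches, so $|\pi|\le2K$. By (E3),
$T_B(\pi)=1$ for a disjunct $B$ of $A$. Extend $\pi$ until $T_{B'}$ is defined,
where $B'$ is the matching disjunct of $A'$. Its value is $1$ by induction,
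contradicting (E3) for $A'$.

We next show, by induction along $\calP$, that the tree of a line has no
consistent $0$-branch $\pi$. If the line is a Tseitin clause, extend $\pi$
until the trees of its at most four literals are defined. They all have value
$0$ by (E3), contradicting (E2). If the line is derived by a rule, extend $\pi$
until the trees at all of the at most $10$ positions of the rule are defined.
Their values respect $\neg$ by (E1). They respect binary $\lor$ by (E3), since
the disjuncts of $A\lor B$ are those of $A$ and of $B$. Positions holding the
same letter of the rule get the same value, by the previous paragraph. The
premises get $1$ by induction and the conclusion gets $0$, which contradicts
the soundness of the rule.

But the last line is $0$, and the empty assignment is a consistent $0$-branch
of its tree.
\end{proof}

\subsection{Obtaining an evaluation}

Set $\ell=\lceil\log s\rceil$, $k_0=1$, and $k_i=24\ell$ for $i\ge1$. Set
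\[
 t_i=61^i\,\lceil2\log(Ss)\rceil,\qquad K=2t_d,\qquad
 n_0=n,\qquad n_{i+1}=\lfloor n_i/(2^{101}k_i)\rfloor .
\]

\begin{lemma}\label{lem:obtain}
If $n_d>10K$, then $\calP$ has a $K$-evaluation on $G_{n_d}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:sound} and~\ref{lem:obtain} give $n_d\le20t_d$. Since
$n_d=\lfloor n/(2^{101d}(24\ell)^{d-1})\rfloor$, it follows that
\begin{equation}\label{eq:final}
 n\le 2^{O(d)}\,(\log s)^{d-1}\log(Ss).
\end{equation}
Finally $\log(Ss)\le2\log S\cdot\log s$, because $S,s\ge2$.
\end{proof}

Lemma~\ref{lem:obtain} rests on the following theorem, which is proved in
Section~\ref{sec:switch}. Let $F$ be a DNF on $G_n$. A tree $T$ on $G_m$
\emph{represents $F$ under $\rho$} if, for every consistent $\beta$ on which
$T$ is defined, $T(\beta)=1$ exactly when $\rho(\beta)$ satisfies a term of $F$.

\begin{theorem}[Multi-switching lemma]\label{thm:switch}
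Let $k,\ell,t$ be positive integers, and let $\Delta=2^{100}k$,
$m>60t+24\ell+36k$ and $n\ge2\Delta m$. Let $\calF$ be a family of at most
$2^\ell$ $k$-DNFs on $G_n$. For all but at most an $n^24^{-t}$ fraction of the
restrictions $\rho$ from $G_n$ to $G_m$, there is a tree $R$ of depth at most
$60t$ with the following property. Every $F\in\calF$ is represented under
$\rho$ by a tree that runs $R$ and then makes at most $24\ell$ more queries.
\end{theorem}

\subsection{Proof of Lemma~\ref{lem:obtain}}

We prove the following for $i=0,\dots,d$. The case $i=d$ gives the lemma.
\begin{quote}
($\dagger$) The occurrences of depth at most $i$ have trees on $G_{n_i}$ of
depth at most $K$ that satisfy (E1)--(E3). Each line $L$ has a tree $R_L$ of
depth at most $t_i$, over which the trees of these occurrences in $L$ are
$k_i$-shallow.
\end{quote}
For $i=0$, let $T_e$ query $e$ and output the answer. If $e$ is a wrap-around
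edge, let $T_e$ be the leaf $0$ instead. Constants and negations are handled by
(E1), and $R_L$ makes no queries. Condition (E2) holds by the remark after the
definition of consistency.

Assume ($\dagger$) for some $i<d$. Take a line $L$, a branch $\gamma$ of $R_L$,
and a disjunction $A$ of depth $i+1$ in $L$. Let $F_{A,\gamma}$ be the DNF with
terms $\eta\setminus\gamma$, where $\eta$ ranges over the $1$-branches
compatible with $\gamma$ in the trees of the disjuncts of $A$. This is a
$k_i$-DNF. For fixed $L$ and $\gamma$, these DNFs form a family
$\calF_{L,\gamma}$ with at most $s\le2^\ell$ members.

Apply Theorem~\ref{thm:switch} to each family, with $k=k_i$, $t=t_i$ and
$m=n_{i+1}$. Its hypothesis holds because $\ell\le t_i$, so that
$60t_i+24\ell+36k_i\le948t_i<20t_d<m$. There are at most $S2^{t_i}$ families,
and by~\eqref{eq:trivial},
\[
 S2^{t_i}\cdot n_i^24^{-t_i}\le S^22^{-t_i}<1.
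\]
So one restriction $\rho$ works for all families. Let $R_{L,\gamma}$ be the
resulting common trees, and let $T_{A,\gamma}$ be the tree that represents
$F_{A,\gamma}$. We define the new trees as follows.
\begin{itemize}
\item $R'_L$ runs $R_L^\rho$, thereby finding a branch $\gamma$ of $R_L$, and
then runs $R_{L,\gamma}$.
\item For a disjunction $A$ of depth $i+1$ in $L$, the tree $T'_A$ runs
$R_L^\rho$, finds $\gamma$, and then runs $T_{A,\gamma}$.
\item For $A$ of depth at most $i$, put $T'_A=T_A^\rho$. Negations of depth
$i+1$ are handled by (E1).
\end{itemize}
The depth of $R'_L$ is at most $61t_i=t_{i+1}$. All the trees $T'_A$ in $L$ are
$24\ell$-shallow over $R'_L$. Their depth is at most $K$, since
$t_{i+1}+24\ell\le K$. Condition (E1) is clear. To check the other two, let
$\beta$ be consistent on $G_m$.

By Lemma~\ref{lem:pull}, a union of at most four branches of the old trees is
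consistent if it is contained in $\rho(\beta)$. This gives (E2). It also gives
(E3) for a disjunction $A$ of depth at most $i$, as follows. Suppose
$\rho(\beta)$ contains a branch $\eta$ of $T_A$. If $\eta$ is a $1$-branch,
then the old (E3) gives a disjunct $B$ with $T_B(\eta)=1$, and so
$T'_B(\beta)=1$. Conversely, if $\rho(\beta)$ contains a $1$-branch $\eta'$ of
the tree of a disjunct, then the old (E3) applied to $\eta\cup\eta'$ shows that
$\eta$ is a $1$-branch.

Finally, let $A$ be a disjunction of depth $i+1$ with $T'_A$ defined on
$\beta$, and let $\gamma\subseteq\rho(\beta)$ be the branch that it finds. Then
$T'_A(\beta)=1$ exactly when $\rho(\beta)$ satisfies a term of $F_{A,\gamma}$.
This happens exactly when $T_B(\rho(\beta))=1$ for some disjunct $B$, which is
(E3). \qed

\section{The Multi-switching Lemma}\label{sec:switch}

We now prove Theorem~\ref{thm:switch}. We first define the trees, and then show
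that the restrictions that make them too deep have short descriptions.

\subsection{The canonical trees}

Fix $\rho$. A \emph{state} is a pair $(Q,\pi)$, where $Q$ is a set of vertices
of $G_m$ and $\pi$ is any assignment to $E(Q)$, consistent or not. To
\emph{query} a vertex set $Y$ is to ask for the edges of $E(Y)\setminus E(Q)$
in a fixed order, add the answers to $\pi$, and add $Y$ to $Q$.

\begin{definition}[Eligible term]
Let $C$ be a term and let $W=V(C)\setminus Q$. We call $C$ \emph{eligible} at
$(Q,\pi)$ if there is a consistent $\sigma$ with domain $E(W)$ that is
compatible with $\pi$ and has $C\subseteq\rho(\pi\cup\sigma)$. Such a $\sigma$
is a \emph{witness}.
\end{definition}

Note that we ask for the consistency of $\sigma$ alone, and not of
$\pi\cup\sigma$. This will let the decoder recognize the first eligible term.

\paragraph{The tree of one DNF.}
The tree $\CDT(F;Q,\pi)$ starts in state $(Q,\pi)$ and repeats the following
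step. If no term of $F$ is eligible in the current state, output $0$. Otherwise
let $C$ be the first eligible term and let $W=V(C)\setminus Q$. If $W$ is
empty, output $1$. If not, query $N(W)$. We call this last case a \emph{round}
of \emph{weight} $|W|$. The weight is at most $9k$.

\paragraph{The common tree.}
The tree $R$ starts in the empty state and repeats the following step. In state
$(Q,\pi)$, stop if for each $F\in\calF$ every execution of $\CDT(F;Q,\pi)$ has
total weight less than $\ell$. Otherwise pick an $F$ and an execution of weight
at least $\ell$, and cut it off after the first round that brings its weight to
$\ell$ or more. We call this a \emph{trial}. Its answers are hypothetical and
are not queries of $R$. Let $U$ be the union of the sets $W$ in the trial.
Discard the answers of the trial, return to $(Q,\pi)$, and query $N(N(U))$.

\medskip
Both procedures terminate, because $Q$ grows. Call $\rho$ \emph{bad} if in some
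execution of $R$ the trials have total weight at least $t$.

Suppose that $\rho$ is not bad. By~\eqref{eq:count}, $R$ has depth at most
$60t$, and running $\CDT(F;\cdot)$ from its final state takes at most $24\ell$
more queries. We check that the combined tree represents $F$. Consider a leaf
with state $(Q,\pi)$ and a consistent $\beta\supseteq\pi$. If the output is
$1$, then $\rho(\pi)$ already satisfies a term. Conversely, let
$C\subseteq\rho(\beta)$ be a term of $F$. The set $E(Q\cup V(C))$ has at most
$60t+24\ell+36k<m$ edges. Drop the values of $\beta$ outside this set, and
extend consistently to all of it. The result $\beta'$ contains $\pi$, and
$C\subseteq\rho(\beta')$ by Lemma~\ref{lem:local}. The part of $\beta'$ on
$E(V(C)\setminus Q)$ is therefore a witness for $C$, and the output is not $0$.

It remains to show that at most an $n^24^{-t}$ fraction of the restrictions are bad.

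\subsection{From a bad restriction to a total assignment}

Let $\rho=(c,z)$ be bad. Fix an execution of $R$ that shows this, and stop it
at the end of the first trial that brings the total weight to $t$ or more.
Number the rounds of all its trials consecutively as $1,\dots,r$. Let round $i$
begin in state $(Q_i,\pi_i)$, with term $C_i$, set $W_i=V(C_i)\setminus Q_i$
and witness $\sigma_i$.

For $i<j$ we have $N(W_i)\subseteq Q_j$, so $W_j\cap N(W_i)=\emptyset$. Put
$W^*=\bigcup_iW_i$ and $\tau=|W^*|$. Then $t\le\tau<t+\ell+9k<m$, so some row
of $G_m$ misses $W^*$. Choose a vertex $v$ in that row. Let $y\in\Omega_v$ be
the common extension of $\sigma_1,\dots,\sigma_r$ given by
Lemma~\ref{lem:glue}, and put
\[
 x=\rho(y)\in\Omega_{\hat v}.
\]

Call an answer, whether given in a trial or to $R$ itself, \emph{deviant} if it
differs from the value of $y$ on that edge. Let $y^{(i)}$ be $y$ overwritten by
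$\pi_i$, and put
\begin{equation}\label{eq:hybrid}
 x^{(i)}=\rho(y^{(i)})=x+\sum_{f\in E(Q_i):\ \pi_i(f)\ne y_f}P_f .
\end{equation}
Let $X_i$ consist of the vertices in the row of $v$, the sets
$W_1,\dots,W_{i-1}$, and both endpoints of every edge that received a deviant
answer before round $i$, discarded answers included. These are the vertices
whose offsets the decoder will know when it looks for $C_i$. Note that
$X_1\subseteq X_2\subseteq\cdots$.

\begin{claim}\label{clm:fresh}
$W_i\cap X_i=\emptyset$.
\end{claim}

\begin{proof}
We know that $W_i$ misses the row of $v$ and the earlier sets $W_j$. Let $f$ be
an edge that received a deviant answer before round $i$. If that answer was
discarded, then $f\in E(N(U))$ for the set $U$ of a finished trial. Both
endpoints of $f$ then lie in $N(N(U))\subseteq Q_i$, and hence outside $W_i$.
Otherwise the answer is part of $\pi_i$. If $f$ had an endpoint in $W_i$, we
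would get $\pi_i(f)=\sigma_i(f)=y_f$, and the answer would not be deviant.
\end{proof}

\begin{claim}\label{clm:first}
In the DNF used in round $i$, the term $C_i$ is the first term $C$ such that
\[
 C\subseteq x^{(i)}\qquad\text{and}\qquad V(C)\cap X_i\subseteq Q_i .
\]
\end{claim}

\begin{proof}
The term $C_i$ meets the first condition because
$\pi_i\cup\sigma_i\subseteq y^{(i)}$, and the second by Claim~\ref{clm:fresh}.
Since $C_i$ is the first eligible term at $(Q_i,\pi_i)$, it suffices to show
that any $C$ meeting both conditions is eligible.

The set $W=V(C)\setminus Q_i$ misses $X_i$. Let $\sigma$ be the part of $y$ on
$E(W)$, so that $|\sigma|\le36k<m$. As $W$ misses the row of $v$, that row is
free for $\sigma$, and so $\sigma$ is consistent. No edge of $E(W)$ has
received a deviant answer, so $\sigma$ is compatible with $\pi_i$. Thus
$\pi_i\cup\sigma$ is a part of $y^{(i)}$ that covers $E(V(C))$, and
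$C\subseteq\rho(\pi_i\cup\sigma)$ by Lemma~\ref{lem:local}.
\end{proof}

\subsection{Counting the bad restrictions}

Fix $\tau$. We encode a bad restriction with this value of $\tau$ by the
following four items.
\begin{enumerate}
\item The assignment $x$. There are at most $n^2Z_n$ possibilities.
\item For each round $i$ in turn and each $u\in W_i$, the position of $(u,c_u)$
among the candidates of $C_i$. There are at most $(9k)^\tau$ possibilities.
\item The offsets of the vertices outside $W^*$. Those in $X_1$ come first,
then those in $X_2\setminus X_1$, and so on, and finally the rest, with each
group in lexicographic order. There are $\Delta^{m^2-\tau}$ possibilities.
\item Four bit strings, each padded to the stated length, with $90\tau$ bits in all:
\begin{itemize}
\item $\ell$ bits naming the DNF of each trial ($\tau$ bits, since each trial
has weight at least $\ell$);
\item a bit for each entry of item 2, marking whether it ends its round ($\tau$ bits);
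\item a bit for each answer, in order of time, marking whether it is deviant
($24\tau+60\tau$ bits, by~\eqref{eq:count});
\item a bit for each unit square with a corner in $W^*$, expressing $y+y^v$ as
a sum of such squares ($4\tau$ bits).
\end{itemize}
\end{enumerate}

\begin{claim}
The code determines $\rho$.
\end{claim}

\begin{proof}
The only constraint that $x$ violates is at $\hat v$, and the block of this
vertex gives $v$. Suppose that we have recovered $W_1,\dots,W_{i-1}$ and their
offsets, and that their total size is still below $\tau$. The sizes of these
sets tell us where the trials so far have ended. So we know $Q_i$, the sequence
of edges answered so far, and which answers were discarded. Item 4 now gives
the current DNF, the set $X_i$, and the edges $f$ in the sum~\eqref{eq:hybrid}.

By Claim~\ref{clm:fresh}, $X_i$ misses $W_i,\dots,W_r$. Hence the offsets on
$X_i$ that we do not yet know are exactly the next entries of item 3. Once we
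have read them, we can compute $V(C)\cap X_i$ for every term $C$. We can also
compute $x^{(i)}$, because every $f$ in~\eqref{eq:hybrid} has both endpoints in
$X_i$. Claim~\ref{clm:first} now identifies $C_i$, and item 2 gives $W_i$ and
its offsets.

After the last round we know $W^*$, and the rest of item 3 completes $c$. The
last string of item 4 gives $y$, and then $z=x+\sum_fy_fP_f$.
\end{proof}

There are $Z_n\Delta^{m^2}$ restrictions, so the fraction that are bad is at most
\[
 \sum_{\tau\ge t}
 \frac{n^2Z_n\cdot(9k)^\tau\cdot\Delta^{m^2-\tau}\cdot2^{90\tau}}{Z_n\Delta^{m^2}}
 \;=\;n^2\sum_{\tau\ge t}\Big(\frac{9}{1024}\Big)^{\tau}\;\le\;n^24^{-t}.
\]
This proves Theorem~\ref{thm:switch}, and with it Theorem~\ref{thm:main}. \qed

\section{Conclusion}

The tradeoff of~\cite{PRT21}, and its strengthening in~\cite{HR25}, follow from
one counting argument applied directly to grid restrictions. The same argument
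bounds the overall size: inequality~\eqref{eq:final} gives
$\max(S,s)\ge2^{\Omega(n^{1/d})}$, which contains the main result
of~\cite{Has21}. We have made no attempt to optimize the constants.

The count uses the linear structure of the Tseitin formula, through the fact
that all the sets $\Omega_v$ and all the sets of choices for $z$ have the same
size. It would be interesting to find an equally direct encoding for the
pigeonhole principle on the grid~\cite{Has25}, where this structure is absent.

\end{document}
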